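\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\begin{document}

\title{A short proof of the area-preserving biLipschitz Schoenflies theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Prasolov's theorem that a biLipschitz embedding of the boundary of a square which encloses the same area as the square extends to an area-preserving biLipschitz homeomorphism of the plane. We correct the Jacobian of a piecewise affine extension by passing area between neighboring triangles, at all scales at once, in a bounded number of steps.
\end{abstract}

\tableofcontents

\section{Introduction}

A mapping is \emph{$L$-biLipschitz} if it multiplies every distance by a factor between $1/L$ and $L$. We write $|A|$ for the area of $A\subset\mathbb R^2$, and say that $f$ \emph{preserves area} if $|f(A)|=|A|$ for all measurable $A$. A mapping is \emph{locally piecewise affine} in an open set if the set has a locally finite cover by triangles on each of which the mapping is affine.

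Put $B=[-1;1]^2$ and $r\cdot B=[-r;r]^2$. The following theorem is due to M.\,Prasolov \cite[Theorem~1.1]{Pra}.

\begin{theo}\label{main}
For every $L\ge1$ there are $K=K(L)$ and $R=R(L)$ with the following property. Let $\phi$ be an $L$-biLipschitz mapping of $\partial B$ onto the boundary of a domain of area $4$. Then $\phi$ extends to an area-preserving $K$-biLipschitz homeomorphism $\Phi$ of $\mathbb R^2$, locally piecewise affine in $\mathbb R^2\setminus\partial B$. Outside a disk of radius $R$ the mapping $\Phi$ is a translation if $\phi$ preserves orientation, and a reflection followed by a translation otherwise.
\end{theo}

Orientation is not mentioned in the statement in \cite{Pra}. The distinction is forced, because a homeomorphism that is a translation outside a disk preserves orientation. As in \cite{Pra}, the constants are not explicit.

Without the area condition, the extension was constructed by P.\,Tukia \cite{Tuk} (see \cite{DanPrat,Kov} for explicit bounds). It then remains to correct the Jacobian by a homeomorphism fixing $\partial B$. One needs a specially chosen extension for this, since by D.\,Burago and B.\,Kleiner \cite{BurKlei} and C.\,McMullen \cite{McM} a function bounded away from $0$ and $\infty$ need not be the Jacobian of a biLipschitz mapping. Prasolov uses the finiteness properties of Tukia's construction to reduce the problem to functions that are constant on the elements of a tiling. His proof is the only earlier one known to us, and we keep this two-stage scheme.

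To state our version of the second stage, let $\|(x,y)\|=\max(|x|,|y|)$. From now on distances are measured in this norm, which changes biLipschitz constants by a factor of at most $\sqrt2$. The distance from $z$ to $\partial B$ is $d(z)=\bigl|\|z\|-1\bigr|$.

\begin{defi}
Let $0\le r<1<R$ and $W=\{r\le\|z\|\le R\}$. A \emph{triangulation} of $W\setminus\partial B$ is a locally finite decomposition of this set into closed triangles, any two of which are disjoint or meet in a common vertex or a common side. In the last case they are \emph{adjacent}. The triangulation is \emph{$C$-regular} if for every triangle $T$
\begin{equation}\label{regular}
\operatorname{diam}T\le C\,d(z)\quad\text{and}\quad |T|\ge d(z)^2/C\qquad\text{for all }z\in T.
\end{equation}
\end{defi}

\begin{prop}\label{jacobian}
Let a $C$-regular triangulation of $W\setminus\partial B$ be given. Let $J$ be constant inside each triangle, with $1/C\le J\le C$ and
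$$\int_{W\cap B}(J-1)=\int_{W\setminus B}(J-1)=0.$$
Then there is a $K(C,r,R)$-biLipschitz homeomorphism $\Psi$ of $\mathbb R^2$ such that
\begin{itemize}
\item $\Psi$ is the identity on $\partial B$ and outside $W$;
\item $\Psi$ is locally piecewise affine in $\mathbb R^2\setminus\partial B$;
\item $|\Psi(A)|=\int_AJ$ for every measurable $A\subset W$.
\end{itemize}
\end{prop}

The counterpart of this statement is the hardest part of \cite{Pra}. There the image of the whole tiling is constructed, and a long induction keeps its elements from becoming thin. We never look at the image of the triangulation. The area that has to pass through a triangle may exceed the area of that triangle, but only by a bounded factor. So we pass it in a bounded number of equal portions. After each portion the density is again constant on the \emph{same} triangles, and one elementary mapping can be used over and over. The argument treats the two sides of $\partial B$ alike, so the exterior needs no separate construction.

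The tools have classical sources. Solving a linear equation for a flow and then interpolating between the densities is the idea of J.\,Moser \cite{Mos}. Transfer of volume between adjacent simplices is used, for finite triangulations and without biLipschitz estimates, by G.\,Kuperberg \cite[Theorem~3]{Kup} and by M.\,Bertelson and J.\,Distexhe \cite[Lemma~3.2]{BD}. Moving mass along chains of Whitney cells is standard for the divergence equation, see \cite{Lop}. In the first stage we combine the usual polygonal approximation of a graph \cite[Section~6]{Moi} with Tukia's idea of using finitely many models.

The same proof gives the relative version \cite[Theorem~1.5]{Pra}.

\begin{theo}\label{relative}
Let $0<r_0<r_1<1<R_1<R_0$. Suppose that in Theorem~\ref{main} the mapping $\phi$ preserves orientation, and the closure of the domain contains $r_1\cdot B$ and lies in $R_1\cdot B$. Then $\Phi$ can be chosen to be the identity on $r_0\cdot B$ and outside $R_0\cdot B$, with $K$ depending only on $L,r_0,r_1,R_0,R_1$.
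\end{theo}

\subsection{Plan of the proof}

Section~\ref{aux-section} describes the mapping that passes area between two triangles. In Section~\ref{extension-section} we make Tukia's extension affine on the triangles of a regular triangulation. Only the statement of his theorem is used. In Section~\ref{correction-section} we deduce Proposition~\ref{jacobian} from Lemma~\ref{main-lemma} and prove Theorem~\ref{main}. Section~\ref{relative-section} treats Theorem~\ref{relative}. Lemma~\ref{main-lemma}, which passes the area in portions, is proved in Section~\ref{main-lemma-section}. No result of \cite{Pra} is used.

\section{An auxiliary piecewise affine mapping}\label{aux-section}

Compositions and inverses of locally piecewise affine homeomorphisms are locally piecewise affine. If such a mapping has differentials of norm at most $K$, it is $K$-Lipschitz on every segment in its domain. We say that a homeomorphism $H$ \emph{carries} a density $\rho$ to a density $\rho'$ if $\int_{H(A)}\rho'=\int_A\rho$ for all measurable $A$.

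\begin{lemm}\label{transfer}
Let $T_1,T_2$ be adjacent triangles with all angles at least $1/C$. Let $\rho,\rho'$ be densities on $T_1\cup T_2$ with the same integral, constant inside each triangle, with values in $[1/C;C]$. Then there is a piecewise affine $K_0(C)$-biLipschitz homeomorphism of $\mathbb R^2$ which is the identity outside $T_1\cup T_2$ and carries $\rho$ to $\rho'$.
\end{lemm}

\begin{proof}
Let $P=\{|x|+|y|\le1\}$. For $|t|<1$ the formula
$$h_t(x,y)=\bigl(x,\ y+t(1-|x|-|y|)\bigr)$$
defines a piecewise affine homeomorphism of $P$ fixing $\partial P$. Its Jacobian is $1-t$ on the upper half of $P$ and $1+t$ on the lower half. Let $\theta:P\to T_1\cup T_2$ be a homeomorphism mapping these halves affinely onto $T_1$ and $T_2$. Put
$$m_i=\int_{T_i}\rho,\qquad t=\frac{m_2-m_1}{m_1+m_2}.$$
Each half has area $1$, so $\theta^{-1}$ carries $\rho$ to the density equal to $m_1$ on the upper half and $m_2$ on the lower one. Hence $h_t\circ\theta^{-1}$ carries $\rho$ to the constant $(m_1+m_2)/2$. Define $t'$ from $\rho'$ in the same way. The constant is the same for $\rho'$, so
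$$H=\theta\circ h_{t'}^{-1}\circ h_t\circ\theta^{-1}$$
carries $\rho$ to $\rho'$. It fixes the boundary of $T_1\cup T_2$, and we extend it by the identity.

Let $a$ be the length of the common side. With constants depending only on $C$, we have $D\theta=O(a)$ and $D\theta^{-1}=O(1/a)$, and the masses of both triangles are comparable to $a^2$. So $t$ and $t'$ are bounded away from $\pm1$, and $DH$ and $DH^{-1}$ are bounded in terms of $C$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Tukia's theorem and a piecewise affine extension}\label{extension-section}

We quote two results. The first is \cite[Theorem~A]{Tuk}. The second is the Schoenflies theorem for polygons \cite[Sections~3 and~5]{Moi} together with the disk theorem \cite[Theorem~3.34]{RS}.

\begin{theo}\label{tukia}
Every $L$-biLipschitz mapping $\partial B\to\mathbb R^2$ extends to an $M$-biLipschitz homeomorphism of $\mathbb R^2$, where $M$ depends only on $L$.
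\end{theo}

\begin{theo}\label{polygon}
A piecewise linear embedding of the boundary of a square in $\mathbb R^2$ extends to a locally piecewise affine homeomorphism of $\mathbb R^2$. If the embedding preserves orientation, the extension can be chosen to be the identity outside a bounded set.
\end{theo}

\begin{prop}\label{extension}
For every $L$ there are $C$ and $R>2$ with the following property. After composition with a suitable translation, every orientation-preserving $L$-biLipschitz mapping $\phi:\partial B\to\mathbb R^2$ extends to a $C$-biLipschitz homeomorphism $G$ of $\mathbb R^2$ which is the identity outside $R\cdot B$ and is affine on each triangle of some $C$-regular triangulation of $(R\cdot B)\setminus\partial B$.
\end{prop}

\begin{proof}
Let $F$ be the extension given by Theorem~\ref{tukia}. After a translation, $F(0)=0$.

For $n\ge1$ the set $\{2^{-n}\le d\le2^{1-n}\}$ is a union of closed squares of the grid $2^{-n}\mathbb Z^2$. We call them \emph{tiles}. Together they fill $(2\cdot B)\setminus\partial B$. Their corners are called \emph{vertices}, and the vertices cut the boundaries of the tiles into \emph{edges}. Let $\Gamma$ be the union of the edges. A \emph{cell} is a vertex, an edge or a tile.

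For a cell $\sigma$ put $\ell(\sigma)=\min_\sigma d$. This is a power of $2$, and for a tile it is the side length. We have $d\le2\ell(\sigma)$ on $\sigma$, so $\ell(\tau)\in\{\ell(\sigma),2\ell(\sigma)\}$ for cells $\tau\subset\sigma$. Also, $\sigma$ is a subcomplex of the grid $\frac12\ell(\sigma)\mathbb Z^2$.

Disjoint cells $\sigma,\tau$ with $\ell(\tau)\le\ell(\sigma)$ are at distance at least $\ell(\sigma)/4$. Indeed, if $\ell(\tau)\ge\ell(\sigma)/2$, both are subcomplexes of the grid $\frac14\ell(\sigma)\mathbb Z^2$. Otherwise $d\le\ell(\sigma)/2$ on $\tau$, while $d\ge\ell(\sigma)$ on $\sigma$. Let $U(\sigma)$ be the open $\ell(\sigma)/8$-neighborhood of $\sigma$. It is convex and misses $\partial B$, and
\begin{equation}\label{disjoint}
U(\sigma)\cap U(\tau)=\varnothing\quad\text{if}\quad\sigma\cap\tau=\varnothing.
\end{equation}

\smallskip
\noindent{\bf Step 1.} We define $G$ on $\Gamma$. Fix powers of two $\varepsilon\le1/(100M)$ and $\delta\le\varepsilon/(5M^2)$, depending only on $L$.

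For a vertex $v$ let $v'$ be a point of $\delta\ell(v)\mathbb Z^2$ nearest to $F(v)$, and let $S_v=\{\|z-v'\|\le\varepsilon\ell(v)\}$. For an edge $e=[v,w]$ consider the closed squares of the grid $\delta\ell(e)\mathbb Z^2$ that meet $F(e)$. Their union is connected, and $v',w'$ are among their corners. So there is a simple path $\gamma_e$ from $v'$ to $w'$ along their sides. It stays within $\delta\ell(e)$ of $F(e)$.

The set $F^{-1}(S_v)$ lies within $\ell(v)/50$ of $v$, and $F^{-1}(\gamma_e)$ lies within $\ell(e)/50$ of $e$. By (\ref{disjoint}), the squares $S_v$ are pairwise disjoint, $\gamma_e$ meets only the squares of the endpoints of $e$, and disjoint edges have disjoint paths.

Let distinct edges $e,f$ share a vertex $v$, and let $z\in\gamma_e\cap\gamma_f$. Take $x\in e$ and $y\in f$ with $F(x)$ and $F(y)$ within $\delta\ell(v)$ of $z$. The edges are perpendicular or opposite, so $\|x-v\|\le\|x-y\|\le2M\delta\ell(v)$. Hence
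$$\|z-v'\|\le\|z-F(x)\|+\|F(x)-F(v)\|+\|F(v)-v'\|\le(2M^2+2)\,\delta\ell(v)<\varepsilon\ell(v).$$
Thus different paths meet only in the interiors of the squares.

For each $e=[v,w]$ keep the part of $\gamma_e$ from its last point in $S_v$ to the next point in $S_w$. The kept parts are pairwise disjoint. Join the ends of each to $v'$ and $w'$ by straight segments. We get a simple polygonal arc with corners in $\delta\ell(e)\mathbb Z^2$, and $G$ maps $e$ onto it with constant speed, sending $v$ to $v'$. Two arcs meet only at a common endpoint, so $G$ is injective on $\Gamma$. Moreover, $F^{-1}(G(\sigma\cap\Gamma))\subset U(\sigma)$ for every cell $\sigma$.

\smallskip
\noindent{\bf Step 2.} We extend $G$ to an embedding of $2\cdot B$. For a tile $Q$ with side $\ell$ and lower left corner $q$, consider the embedding
$$z\mapsto\bigl(G(q+\ell z)-G(q)\bigr)/\ell,\qquad z\in\partial[0;1]^2.$$
Its image is a polygon with corners in $\delta\mathbb Z^2\cap(2M\cdot B)$. The embedding is determined by this polygon and by the images of the at most eight vertices on $\partial Q$. So it belongs to a finite set depending only on $L$. For each member of this set fix an extension given by Theorem~\ref{polygon}, and a triangulation of $[0;1]^2$ on whose triangles it is affine. Scaling these models back, we triangulate every tile $Q$ and map it homeomorphically onto the region bounded by $G(\partial Q)$. Since $U(Q)$ is convex and contains the curve $F^{-1}(G(\partial Q))$,
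\begin{equation}\label{close}
F^{-1}(G(Q))\subset U(Q).
\end{equation}
Put $G=\phi$ on $\partial B$. By (\ref{close}), $\|F^{-1}(G(z))-z\|\le2d(z)$, so $G$ is continuous on $2\cdot B$. Also by (\ref{close}), the image of a tile misses $\phi(\partial B)$.

We check that $G$ is injective. Let $Q$ be a tile and $e$ an edge not contained in $Q$. Then $e$ has an endpoint $v\notin Q$, and $G(v)\notin G(Q)$ by (\ref{disjoint}) and (\ref{close}). The set $G(e\setminus Q)$ is connected, contains $G(v)$ and misses $G(\partial Q)$, so it misses $G(Q)$. Thus the interior of $G(Q)$ is disjoint from $G(\Gamma)$. Its boundary lies in $G(\Gamma)$, so it is a component of $\mathbb R^2\setminus G(\Gamma)$. Different tiles give components with different boundaries, hence disjoint ones.

\smallskip
\noindent{\bf Step 3.} We extend $G$ to the plane. The embedding $G$ preserves orientation because $\phi$ does. It maps $2\cdot B$ onto the region bounded by $G(\partial(2\cdot B))$. Since $F(0)=0$, this polygon has its corners in $\delta\mathbb Z^2\cap(3M\cdot B)$. So the restriction of $G$ to $\partial(2\cdot B)$ also belongs to a finite set depending only on $L$. For each member fix, by Theorem~\ref{polygon}, an extension which is the identity outside a bounded set. Take $R>2$ so that all these sets lie in $R\cdot B$. For each extension fix a triangulation of $Z=\{2\le\|z\|\le R\}$ on whose triangles it is affine. Using the appropriate extension outside $2\cdot B$, we obtain a homeomorphism $G$ of the plane.

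\smallskip
\noindent{\bf Step 4.} We check the estimates. The differential of $G$ takes values in a finite set of invertible matrices depending only on $L$. So $G$ is uniformly Lipschitz on segments whose interiors miss $\partial B$, and on $\partial B$ it equals $\phi$. Cutting an arbitrary segment at its first and last points on $\partial B$, we see that $G$ is Lipschitz with a constant depending only on $L$. The same argument, with $\phi(\partial B)$ in place of $\partial B$, applies to $G^{-1}$.

Triangles from neighboring pieces (tiles or $Z$) need not meet side to side. To repair this, subdivide each triangle by joining its barycenter to all corners of triangles lying on its boundary. The subdivision of a piece is determined by the models and the relative positions of this piece and those touching it. So, up to translation and scaling of the tiles, the number of possibilities is bounded in terms of $L$ and they form a fixed finite list. Since $\ell(Q)\le d\le2\ell(Q)$ on a tile $Q$ and $1\le d\le R$ on $Z$, condition (\ref{regular}) holds with $C=C(L)$.
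\end{proof}

\subsection{Correcting the Jacobian}\label{correction-section}

\begin{proof}[Proof of Proposition~\ref{jacobian}]
All implied constants depend only on $C$, $r$ and $R$. By (\ref{regular}), the angles of the triangles are bounded away from zero. Put $a_T=\int_T(J-1)$, so that $|a_T|\le C|T|$. By Lemma~\ref{main-lemma} it suffices to find numbers $s(T',T'')=-s(T'',T')$, defined for adjacent triangles, such that
\begin{equation}\label{flow}
s(T',T'')=O(|T'|)\qquad\text{and}\qquad\sum_{T''}s(T',T'')=a_{T'}.
\end{equation}
We send each excess $a_T$ to one fixed triangle on its side of $\partial B$.

Let $\eta=\frac12\min(1-r,R-1)$. The set $W_\eta=\{z\in W:d(z)\ge\eta\}$ has one component on each side of $\partial B$. In each component fix a point interior to some triangle, and call this triangle a \emph{root}.

In every triangle $T$ choose an interior point $x$ whose ray from the origin meets no vertex of the triangulation, except possibly the origin. Starting at $x$, move along this ray away from $\partial B$ until reaching $W_\eta$. Then continue inside $W_\eta$, avoiding vertices, to the fixed point. Among the triangles that this path meets there is a sequence without repetitions, leading from $T$ to the root, in which consecutive triangles are adjacent. We call it the \emph{chain} of $T$.

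Suppose that the chain of $T$ contains $T'$, and let $y\in T'$ be a point of the path. If $y$ is on the radial part, then $\|x-y\|=d(y)-d(x)$, so $T$ lies within $(C+1)d(y)$ of $y$. Otherwise $d(y)\ge\eta$, and all of $W$ lies within $(2R/\eta)d(y)$ of $y$. By (\ref{regular}), both $d(y)$ and $\operatorname{diam}T'$ are $O(|T'|^{1/2})$. So all triangles whose chains contain $T'$ lie in one square of side $O(|T'|^{1/2})$, and their total area is $O(|T'|)$.

Let $s(T',T'')$ be the sum of $a_T$ over the chains that step from $T'$ to $T''$, minus the sum over those that step from $T''$ to $T'$. By the previous paragraph these sums converge absolutely and the first condition in (\ref{flow}) holds. If $T'$ is not a root, every chain entering it also leaves it, and only its own chain starts there. This gives the second condition. If $T'$ is a root, then $\sum_{T''}s(T',T'')=-\sum_T a_T$, where $T$ runs over the other triangles on the same side of $\partial B$. This equals $a_{T'}$, because $J-1$ has zero integral on that side.
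\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Composing with a reflection if necessary, we may assume that $\phi$ preserves orientation. Translate $\phi$, and take $G$ and $R$ as in Proposition~\ref{extension}. The Jacobian $J=\det DG$ is constant on each triangle and lies between positive constants depending only on $L$. We have $|G(B)|=4=|B|$ by assumption, and $G(R\cdot B)=R\cdot B$. So $J-1$ has zero integral over $B$ and over $(R\cdot B)\setminus B$.

Let $\Psi$ be given by Proposition~\ref{jacobian} for $W=R\cdot B$. Then $|\Psi(A)|=|G(A)|$ for all measurable $A$, so
$$\Phi=G\circ\Psi^{-1}$$
preserves area. It equals $\phi$ on $\partial B$, is locally piecewise affine off $\partial B$, and is the identity outside $R\cdot B$. Its biLipschitz constant depends only on $L$. It remains to undo the translation and the reflection.
\end{proof}

\subsection{The relative version}\label{relative-section}

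Let $W=\{r_0\le\|z\|\le R_0\}$. We use the form of Theorem~\ref{polygon} for an annulus (see \cite[Section~2]{Eps}): if $r_0<c<R_0$, then a piecewise linear embedding of $\partial(c\cdot B)$ into the interior of $W$ which is homotopic in $W$ to the inclusion extends to a piecewise affine homeomorphism of the plane equal to the identity outside $W$.

\begin{proof}[Proof of Theorem~\ref{relative}]
Steps 1 and 2 in the proof of Proposition~\ref{extension} do not use the condition $F(0)=0$. So they give an embedding $G$ of $2\cdot B$ extending $\phi$ itself. Fix a power of two $\lambda$ with $3M\lambda<\min(r_1-r_0,R_0-R_1)$, and keep $G$ only on the band $X=\{d\le\lambda\}$. By (\ref{close}), $G(X)$ lies within $3M\lambda$ of $\phi(\partial B)$, hence in the interior of $W$.

On each of the two curves $\partial((1\pm\lambda)\cdot B)$ the mapping $G$ is homotopic in $W$ to $\phi$, hence to the inclusion. The image polygons have corners in $\delta\lambda\mathbb Z^2\cap W$, so these restrictions belong to a finite set depending only on $L,r_0,r_1,R_0,R_1$. Fix for each member an extension which is the identity outside $W$. Use the appropriate ones inside $(1-\lambda)\cdot B$ and outside $(1+\lambda)\cdot B$. We obtain a homeomorphism $G$ of the plane equal to the identity outside $W$.

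Step 4, with the two annuli of $W\setminus X$ in the role of $Z$, gives the biLipschitz bound and a regular triangulation of $W\setminus\partial B$. Since $|G(B)|=|B|$ and $G$ is the identity outside $W$, Proposition~\ref{jacobian} applies to $J=\det DG$. The mapping $\Phi=G\circ\Psi^{-1}$ is as required.
\end{proof}

\section{Main lemma}\label{main-lemma-section}

\begin{lemm}\label{main-lemma}
Let $C\ge1$, and let a triangulation of $W\setminus\partial B$ have all angles at least $1/C$. Let $J$ be constant inside each triangle, with $1/C\le J\le C$. Suppose that numbers $s(T,T')=-s(T',T)$ are given for adjacent triangles, and that
$$|s(T,T')|\le C|T|\qquad\text{and}\qquad\sum_{T'}s(T,T')=\int_T(J-1)$$
for every $T$. Then there is a homeomorphism $\Psi$ with the three properties listed in Proposition~\ref{jacobian}, whose biLipschitz constant depends only on $C$.
\end{lemm}

\begin{proof}
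A pair of adjacent triangles shares a triangle with at most four other such pairs. So we can color the pairs one by one with colors $1,\dots,5$ in such a way that pairs of the same color share no triangle.

Let $N=\lceil6C^2\rceil$. We define densities $\rho_0=J,\rho_1,\dots,\rho_{5N}$ on $W$, constant inside each triangle. To get $\rho_k$ from $\rho_{k-1}$, move the signed mass $s(T,T')/N$ from $T$ to $T'$ in every pair $\{T,T'\}$ whose color is congruent to $k$ modulo $5$. By antisymmetry the order of $T$ and $T'$ does not matter. In five consecutive steps a triangle $T$ loses the mass $\frac1N\int_T(J-1)$. Therefore
$$\rho_{5n}=\Bigl(1-\frac nN\Bigr)J+\frac nN\in[1/C;C],\qquad n=0,\dots,N,$$
and in particular $\rho_{5N}=1$. Between the steps $5n$ and $5n+5$ a triangle takes part in at most three moves, so its density differs from $\rho_{5n}$ by at most $3C/N\le1/(2C)$. Hence
$$1/(2C)\le\rho_k\le2C\qquad\text{for all }k.$$

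For each pair used at step $k$, apply Lemma~\ref{transfer} to $\rho_{k-1}$ and $\rho_k$, with $K_0=K_0(2C)$. The resulting mappings are supported on quadrilaterals with disjoint interiors. Together they define a bijection $H_k$ of the plane, equal to the identity outside these quadrilaterals, which carries $\rho_{k-1}$ to $\rho_k$. At any two given points $H_k$ agrees with a composition of at most two of the mappings, so it is $K_0^2$-biLipschitz. It fixes $\partial B$ and the complement of $W$. It is locally piecewise affine off $\partial B$, because the triangulation is locally finite there.

The composition $\Psi=H_{5N}\circ\dots\circ H_1$ carries $J$ to $1$, is $K_0^{10N}$-biLipschitz, and has the other two properties as well.
\end{proof}

\end{document}
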